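\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}

\title[Cohomology of real Hilbert schemes of points]{Cohomology of Real Hilbert Schemes of Points\\ away from Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05; 14P25; 55N25}

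\begin{document}

\begin{abstract}
We determine the integral homology of the real locus of the Hilbert scheme of points in the plane. For every real surface, we prove a product formula of G\"ottsche type for the rational cohomology of the real Hilbert schemes with coefficients in the orientation system of a tautological bundle.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{real surface} we mean a smooth quasi-projective surface $S$ over $\R$. Complex conjugation is an involution $\tau$ of $S(\C)$, and its fixed set $X=S(\R)$ is a $2$-manifold. The Hilbert scheme $S^{[n]}$ is smooth of dimension $2n$ \cite{Fo}, so the \emph{real Hilbert scheme}
\[
\cH_n(S)=S^{[n]}(\R)
\]
is a $2n$-manifold. Its points are the $\tau$-invariant subschemes $Z$ of length $n$.

A line bundle $L$ on $S$, defined over $\R$, gives a \emph{tautological bundle} of rank $n$ on $\cH_n(S)$, with fibre the real vector space $H^0(Z,L)$. Its orientations define a local system $\delta_L$ of infinite cyclic groups. Up to a shift, cohomology with coefficients in $\delta_L$ is the reduced cohomology of the Thom space of this bundle. When $S=\mathbb A^2$ and $L=\mathcal O$ we write simply $\cH_n$ and $\delta$. We write $P_t$ for the Poincar\'e polynomial.

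The complex Hilbert schemes are well understood. Ellingsrud and Str{\o}mme \cite{ES} found the integral homology for the plane, and G\"ottsche \cite{G} found the rational Betti numbers for all projective surfaces (see also \cite{GS,N,dCM,T}). On the real side, Kharlamov and R\u{a}sdeaconu computed Euler characteristics \cite{KR1} and studied the mod $2$ homology for $n=2$ \cite{KR2}. Fu \cite{Fu} proved that the Hilbert schemes of $\mathbb P^2$, among other moduli spaces, are maximal, which again concerns mod $2$ homology. To our knowledge, the Betti numbers in other characteristics were not known for general $n$, even for the plane. The cells of \cite{ES} do not settle this, because real cells have nonzero incidence numbers. Real toric manifolds also have such cells, and they can have odd torsion of any order \cite{CP}.

Our starting point is an idea from Baird's work on Real bundles of rank two over a curve \cite[Proposition~4.1]{B}. If an orientation is reversed along a circle in a stratum, then the resulting twisted cohomology can vanish once $2$ is inverted, and the stratum drops out of the calculation. For Hilbert schemes the relevant strata are those on which a conjugate pair of points approaches $X$. Such a pair can travel around the circle $\R P^1$ that links $X$ in $S(\C)/\tau$. With coefficients in $\delta_L$, the monodromy along this circle is $-1$, whatever the multiplicity of the pair. So conjugate pairs contribute nothing near $X$, and the real points and the conjugate pairs can be treated independently.

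What remains is a local problem, which we solve over $\Z$ for both local systems.

\begin{Theorem}\label{plane}
All torsion in $H_*(\cH_n;\Z)$ and in $H_*(\cH_n;\delta)$ has order two. For every field $\F$ of characteristic $\neq2$,
\begin{align}
\sum_{n\ge0}P_t(\cH_n;\F)\,q^n&=\sum_{r\ge0}q^r\prod_{\substack{2\le k\le r\\ k\ \mathrm{even}}}\frac1{1-t^{2k}q^{2k}}\prod_{\substack{k>r\\ k\ \mathrm{odd}}}\big(1+t^{2k-1}q^{2k}\big),\label{const}\\
\sum_{n\ge0}P_t(\cH_n;\delta\otimes\F)\,q^n&=\prod_{k\ \mathrm{odd}}\big(1+t^{k-1}q^k\big).\label{twist}
\end{align}
In either case, the number $c_i$ of summands $\Z/2$ in degree $i$ is given by
\[
(1+t)\sum_ic_it^i=\sum_{\lambda\vdash n}t^{\,n-\ell(\lambda)}-P_t ,
\]
where $P_t$ is the corresponding polynomial above and $\ell(\lambda)$ is the number of parts of $\lambda$.
\end{Theorem}

The first few cases of \eqref{const} are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
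n&1&2&3,4,5&6,7&8&9\\\hline
P_t(\cH_n;\F)&1&1+t&1&1+t^4+t^5&1+t^4+t^5+t^6&1+t^4
\end{array}
\]
As $n$ grows, the Betti numbers stabilize to those of $BO$.

To state the global result, let $o_L$ be the rational orientation system of the real line bundle on $X$ defined by $L$. A superscript $-$ denotes the $(-1)$-eigenspace of $\tau$.

\begin{Theorem}\label{global}
Let $S$ be a real surface and $L$ a line bundle on $S$. Put $a_i=\dim H^i(X;o_L)$ and $b_i=\dim H^i(S(\C);\Q)^-$. Then
\begin{align*}
\sum_{n\ge0}P_t(\cH_n(S);\delta_L\otimes\Q)\,q^n={}&\prod_{k\ \mathrm{odd}}\frac{(1+t^{k-1}q^k)^{a_0}(1+t^{k+1}q^k)^{a_2}}{(1-t^kq^k)^{a_1}}\\
&\times\prod_{k\ge1}\frac{(1+t^{2k-1}q^{2k})^{b_1}(1+t^{2k+1}q^{2k})^{b_3}}{(1-t^{2k-2}q^{2k})^{b_0}(1-t^{2k}q^{2k})^{b_2}(1-t^{2k+2}q^{2k})^{b_4}} .
\end{align*}
\end{Theorem}

Setting $t=-1$ gives the generating function for the Euler characteristics of $\cH_n(S)$. For $S=\mathbb P^2$ and $L=\mathcal O$, the series in Theorem~\ref{global} is
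\[
\prod_{k\ \mathrm{odd}}(1+t^{k-1}q^k)\prod_{k\ge1}(1-t^{2k}q^{2k})^{-1}.
\]

We do not compute the Betti numbers with \emph{constant} coefficients for a general surface with real points. With constant coefficients, a conjugate pair of multiplicity $k$ has monodromy $(-1)^{k-1}$, so only the even multiplicities drop out. The odd multiplicities interact with the real points, and this accounts for the shape of \eqref{const}. We determine this interaction for the plane only.

Section~\ref{sec:discs} gives an explicit integral chain complex for $\cH_n$. It is a quotient of the Fox--Neuwirth complex of the configuration space of $\R^2$ \cite{FN}, whose differential is known from the homology of braid groups \cite{V}. Sections~\ref{sec:tw} and~\ref{sec:const} compute its homology, in the constant case by Priddy's method of Koszul resolutions \cite{P}. In Section~\ref{sec:proofs} we pass to a general surface using correspondences modelled on those of de Cataldo and Migliorini \cite{dCM}.

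\section{Preliminaries}

\subsection{The Hilbert--Chow map}\label{HC}

Let $S^{(n)}(\R)$ be the space of $\tau$-invariant effective zero-cycles of degree $n$. The Hilbert--Chow map $\pi\colon\cH_n(S)\to S^{(n)}(\R)$ is proper. Its fibres are products of punctual Hilbert schemes. A real point of multiplicity $k$ contributes the real punctual Hilbert scheme $\Pi_k$, and a conjugate pair of multiplicity $k$ contributes the complex one, $\Pi_k^\C$. The variety $\Pi_k^\C$ is irreducible of complex dimension $k-1$ \cite{Br}, so $\dim\Pi_k\le k-1$.

For a ball $\B\subset\C^2$ centred at the origin, let $\cH_k(\B)\subset\cH_k$ be the set of subschemes supported in $\B$. By scaling, the inclusions among these sets and $\cH_k$ are homotopy equivalences. The sets $\cH_k(\B)$ form a neighbourhood basis of the compact semialgebraic set $\Pi_k$. Hence
\begin{equation}\label{retract}
\Pi_k\subset\cH_k(\B)\subset\cH_k
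\end{equation}
induce isomorphisms on homology, with coefficients in $\Z$ or $\delta$.

We also use the following result \cite{N,dCM}. For each partition $(m_1,\dots,m_s)$ of $m$, take the fundamental class of $\Pi^\C_{m_1}\times\dots\times\Pi^\C_{m_s}$, placed at $s$ distinct points of $\C^2$. These classes form a basis of $H_*((\C^2)^{[m]};\Q)$.

\subsection{Conjugate pairs}

Put $S^\circ=S(\C)\setminus X$. A subscheme $Z'$ of length $k$ supported at $y\in S^\circ$ determines the real subscheme $Z=Z'\sqcup\tau Z'$. The isomorphism $H^0(Z,L)\cong H^0(Z',L)$ gives a complex orientation, which trivializes $\delta_L$. The fibre $\Pi_k^\C$ thus has a fundamental class with coefficients in $\delta_L$.

If we use $\tau y$ in place of $y$, both complex structures are conjugated. The class is therefore multiplied by
\begin{equation}\label{monodromy}
(-1)^{k-1}(-1)^k=-1 .
\end{equation}
So conjugate pairs see only the anti-invariant cohomology of $S^\circ$. The next lemma is the form in which we use Baird's observation.

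\begin{Lemma}\label{acyclic}
Restriction is an isomorphism $H^*(S(\C);\Q)^-\cong H^*(S^\circ;\Q)^-$. If $\B$ is a $\tau$-invariant coordinate ball centred at a real point, then $H^*(\B\setminus X;\Q)^-=0$.
\end{Lemma}

\begin{proof}
The pair $(\B\setminus X,\tau)$ is equivariantly homotopy equivalent to a circle with the antipodal map. Its anti-invariant cohomology is that of $\R P^1$ with coefficients in the M\"obius system, which vanishes rationally.

Globally, $H^*(S(\C),S^\circ;\Q)$ is the cohomology of the Thom space of the normal bundle of $X$. The involution acts by $-1$ on the two-dimensional fibres, so it preserves the Thom class. The anti-invariant part of this relative group is therefore zero.
\end{proof}

\subsection{The Gr\"obner stratification}\label{strat}

Let $x,y$ be coordinates on the plane. For $Z\in\cH_n$, let $\ell(Z)$ be the degree of the minimal polynomial of $x$ on $H^0(Z,\mathcal O)$. This function is lower semicontinuous, so
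\[
U_p=\{Z\mid \ell(Z)\ge n-p\}
\]
is an increasing sequence of open sets, with $U_{-1}=\varnothing$ and $U_{n-1}=\cH_n$. Put $W_p=U_p\setminus U_{p-1}$.

Let $d_j(Z)$ be the dimension of the image of $\R[x]+\R[x]y+\dots+\R[x]y^j$ in $H^0(Z,\mathcal O)$. There is a unique partition $\lambda$ of $n$ with $d_j(Z)=\sum_a\min(\lambda_a,j+1)$ for all $j$. It records the lexicographic initial ideal of $Z$, and $\ell(\lambda)=\ell(Z)$. The subschemes with a given $\lambda$ form a cell $\R^{n+\ell(\lambda)}$ \cite{ES,CV}. Thus $W_p$ is a union of cells of codimension $p$, one for each partition with $n-p$ parts. The semicontinuous function $\sum_{j<n}d_j$ filters $W_p$ by closed sets whose successive differences are topological disjoint unions of cells.

Use either $\Z$ or $\delta$ as coefficients. By Lefschetz duality, $H_i(U_p,U_{p-1})$ is the compactly supported cohomology of $W_p$ in degree $2n-i$, suitably twisted. It therefore vanishes for $i\ne p$, and
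\[
C_p(n):=H_p(U_p,U_{p-1})
\]
is free abelian. To obtain a basis, choose in each cell a point near which the cell coincides with $W_p$, and take a small normal disc at that point. The boundary maps of the triples make $C_*(n)$ a complex, whose homology is that of $\cH_n$.

Define $\cH_a\times\cH_b\to\cH_{a+b}$ as follows. Translate the first subscheme in the $x$-direction into $\{\operatorname{Re}x<0\}$, translate the second into $\{\operatorname{Re}x>0\}$, and take the union. The admissible translations form a convex set, so this product is well defined and associative up to homotopy. The function $\ell$ is additive, also during these homotopies. The decomposition $H^0(Z_1\sqcup Z_2,\mathcal O)=H^0(Z_1,\mathcal O)\oplus H^0(Z_2,\mathcal O)$ identifies the pullback of $\delta$ with $\delta\boxtimes\delta$. Consequently
\[
C=\bigoplus_{n,p}C_p(n)
\]
is a differential graded ring. We call $n$ the \emph{weight} and $p$ the \emph{degree}.

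\section{Orientations of normal discs}\label{sec:discs}

The ring $C$ will have generators $e_1,e_2,\dots$. It is convenient to write a quadratic expression in them as a polynomial, with $z^iw^k$ standing for $e_ie_k$. For $m\ge1$ and $j\ge0$, define
\begin{equation}\label{rel}
R_{m,j}=\begin{cases}
(zw)^j(z^2+w^2)^s&\text{for coefficients $\Z$ and $m=2s$},\\
(zw)^j(z^2+w^2)^s\big(w-(-1)^jz\big)&\text{for coefficients $\Z$ and $m=2s+1$},\\
(zw)^j(w-z)^m&\text{for coefficients $\delta$}.
\end{cases}
\end{equation}
This section establishes the following presentation.

\begin{Proposition}\label{present}
The ring $C$ is generated by elements $e_n$, $n\ge1$, of weight $n$ and degree $n-1$. Its defining relations are $R_{m,j}=0$ for $m,j\ge1$. The monomials $e_{i_1}\cdots e_{i_\ell}$ with $i_1\ge\dots\ge i_\ell$ form a basis. The differential is
\begin{equation}\label{diff}
de_n=w^n+(-1)^nz^n-R_{n,0},
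\end{equation}
and $d=2\partial$ for a differential $\partial$ on $C$.
\end{Proposition}

We use one family of discs to produce the generators, the relations and the differential. Let $n=m+2j$ with $m\ge1$. Let $\Sigma_{m,j}\subset\cH_n$ consist of the unions of
\begin{itemize}
\item $m$ real points $(x_i,i)$, for $1\le i\le m$, and
\item $j$ subschemes $\{y=m+a,\ f_a(x)=0\}$, for $1\le a\le j$, where $f_a$ is a monic real quadratic.
\end{itemize}
This is a copy of $\R^n$. On the connected open subset where every $f_a$ has real roots $x'_a<x''_a$, the list
\begin{equation}\label{list}
(x_1,\dots,x_m,x'_1,x''_1,\dots,x'_j,x''_j)
\end{equation}
is a coordinate system. It also orders the points of $Z$. We use it to orient $\Sigma_{m,j}$ and to trivialize $\delta$ on $\Sigma_{m,j}$.

Let $D_{m,j}$ be the unit ball in the hyperplane where $x$ has trace zero, using the $x_i$ and the lower coefficients of the $f_a$ as Euclidean coordinates. Orient it so that the direction of $x$-translation, followed by $D_{m,j}$, gives the orientation of $\Sigma_{m,j}$. The disc $D_{n,0}$ meets $\{\ell=1\}$ only at its centre. We let $e_n\in C_{n-1}(n)$ be its class.

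\begin{Lemma}\label{normal}
Let $Z$ consist of $n$ distinct real points on $\ell$ vertical lines, with $i_1,\dots,i_\ell$ points on these lines from left to right. Order the points by line, and from bottom to top on each line. Then $e_{i_1}\cdots e_{i_\ell}$ is the class of a normal disc to $W_{n-\ell}$ at $Z$, oriented as a product, with $\delta$ trivialized by this ordering. The monomials with $i_1\ge\dots\ge i_\ell$ form a basis of $C$.
\end{Lemma}

\begin{proof}
Near $Z$, the set $W_{n-\ell}$ is the submanifold on which the $x$-coordinates agree within each of the $\ell$ groups of points. It lies in the cell of the partition obtained by sorting $(i_1,\dots,i_\ell)$. The product of small copies of the discs $D_{i_a,0}$ is normal to it. The set of all such $Z$ is connected, so the class of the normal disc does not depend on $Z$. The last assertion follows from Section~\ref{strat}.
\end{proof}

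\begin{Lemma}\label{sphere}
For $j\ge1$, the class of the boundary sphere of $D_{m,j}$ in $C_{n-2}(n)$ is $\pm R_{m,j}$. For $j=0$ and $n\ge2$, it is $w^n+(-1)^nz^n-R_{n,0}$.
\end{Lemma}

\begin{proof}
The sphere lies in $U_{n-2}$. At a point of the sphere with $\ell=2$, the minimal polynomial of $x$ is divisible by $x-x_1$, so it has real roots. These roots are distinct, since otherwise the point would be the centre of the disc. Every $f_a$ equals the minimal polynomial. The points of the sphere in $W_{n-2}$ therefore correspond to subsets $I\subset\{1,\dots,m\}$, where $I$ records which $x_i$ equal the smaller root. All subsets occur if $j\ge1$, and the proper nonempty ones occur if $j=0$.

Fix $I$ and put $i=|I|+j$. Let $\rho_I$ be the permutation that rearranges \eqref{list} as
\[
(x_I,x'_1,\dots,x'_j;\ x_{I^c},x''_1,\dots,x''_j).
\]
Let $T_1,T_2$ be the translations of these two groups of coordinates. Let $N_1,N_2$ be their oriented complements, of dimensions $i-1$ and $n-i-1$. As orientations,
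\[
\Sigma_{m,j}=\sgn(\rho_I)\,(T_1,N_1,T_2,N_2)=(-1)^{i-1}\sgn(\rho_I)\,(T_1+T_2,\,T_2-T_1,\,N_1,N_2).
\]
Modulo the overall translation, $T_2-T_1$ is the direction of scaling, which points out of the disc. So the sphere meets $W_{n-2}$ transversally, with sign $(-1)^{i-1}\sgn(\rho_I)$ relative to the normal disc $e_ie_{n-i}$ of Lemma~\ref{normal}. The two trivializations of $\delta$ differ by another factor $\sgn(\rho_I)$. The class of the sphere is thus
\[
\sum_I(-1)^{i-1}\sgn(\rho_I)\,z^iw^{n-i}\quad\text{for $\Z$},\qquad
\sum_I(-1)^{i-1}z^iw^{n-i}\quad\text{for $\delta$}.
\]

The second sum is evaluated by the binomial theorem. For the first, let $\sgn(I)$ be the sign of the shuffle $(I,I^c)$. Then
\[
\sgn(\rho_I)=(-1)^{j(j-1)/2+j(m-|I|)}\sgn(I).
\]
Expanding $(z+w)^m$ in anticommuting variables shows that $\sum_I\sgn(I)z^{|I|}w^{m-|I|}$, summed over all $I$, is $(z^2+w^2)^s$ for $m=2s$ and $(z^2+w^2)^s(z+w)$ for $m=2s+1$. Replacing $z$ by $(-1)^{j+1}z$ gives the result. For $j=0$ the two extreme terms must be omitted.
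\end{proof}

\begin{proof}[Proof of Proposition~\ref{present}]
The case $j=0$ of Lemma~\ref{sphere} is \eqref{diff}. For $j\ge1$ the whole disc $D_{m,j}$ lies in $U_{n-2}$. Its boundary then represents zero, so $R_{m,j}=0$ in $C$.

Order the words of given weight and length lexicographically, with $e_1>e_2>\cdots$. The leading term of $R_{m,j}$ is $e_je_{j+m}$, with coefficient $1$. Hence the relations rewrite every word in terms of words with nonincreasing indices. These form a basis of $C$ by Lemma~\ref{normal}, so there are no further relations.

Finally, $R_{m,j}\equiv(zw)^j(z+w)^m$ modulo $2$. The polynomial $z^n+w^n$ over $\F_2$ is symmetric and divisible by $z+w$. It is therefore a combination of the $R_{m,j}$ with $m\ge1$, and setting $z=0$ shows that $R_{n,0}$ has coefficient $1$. So $de_n\in2C$. Since $C$ is torsion-free, $\partial=d/2$ is a derivation with $\partial^2=0$.
\end{proof}

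For example, with constant coefficients $e_2e_1=-e_1e_2$ and $de_3=2e_1e_2$. This agrees with the fact that $\Pi_3$, the real locus of the cone over a twisted cubic, is homeomorphic to $\R P^2$.

\section{Homology with twisted coefficients}\label{sec:tw}

\begin{Proposition}\label{twprop}
With coefficients in $\delta$, the group $H(C,\partial)$ is free abelian on the classes of $e_{k_1}\cdots e_{k_r}$, where $k_1>\dots>k_r$ are odd.
\end{Proposition}

\begin{proof}
In odd weight, the relations \eqref{rel} span the antisymmetric polynomials divisible by $zw$. In even weight, they span the symmetric polynomials divisible by $zw$ that vanish at $z=w$. Put $\gamma_k=e_k^2$. The relations and \eqref{diff} then read
\begin{gather*}
e_ie_k=e_ke_i\quad(i+k\text{ odd}),\qquad e_ie_k+e_ke_i=2\gamma_{(i+k)/2}\quad(i+k\text{ even}),\\
\partial e_{2k-1}=0,\qquad\partial e_{2k}=\gamma_k .
\end{gather*}

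We claim that every $\gamma_k$ is central. It commutes with $e_i$ when $i\not\equiv k$ modulo $2$. If $i\equiv k$ and $k\ge2$, then $e_i$ commutes with $2\gamma_k=e_{k-1}e_{k+1}+e_{k+1}e_{k-1}$. If $k=1$ and $i\ge3$ is odd, then $[e_1^2,e_i]=2[e_1,\gamma_{(i+1)/2}]=0$ by the previous cases. Since $C$ is torsion-free, the claim follows.

By Proposition~\ref{present}, $C$ is now free over $\Z[\gamma_1,\gamma_2,\dots]$ on the squarefree ordered monomials. In each of these we may move the factors of odd index to the left. The product of those factors is a cycle of even degree. On the remaining factors, $\partial$ is the Koszul differential for the sequence $\gamma_1,\gamma_2,\dots$. That Koszul complex has homology $\Z$.
\end{proof}

\section{Homology with constant coefficients}\label{sec:const}

Throughout this section $C$ is formed with coefficients in $\Z$.

\begin{Proposition}\label{constprop}
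The group $H(C,\partial)$ is free abelian, and its generating function by weight and degree is the right-hand side of \eqref{const}.
\end{Proposition}

We identify the Koszul dual of $(C,\partial)$ with an algebra built from Schur's $Q$-functions \cite[III.8]{M}. This reduces the problem to one about symmetric polynomials.

\subsection{The dual algebra}

Let $M=\Z[\zeta]$, and let $\psi_a\in\ext^1M$ be the element $\zeta^a$, with weight $2a+1$. Adjoin to $\ext M\otimes\Q$ commuting elements $p_k$ of weight $2k$, for odd $k$, with $[p_k,\psi_a]=\psi_{a+k}$. The resulting algebra is the enveloping algebra of a Lie superalgebra, and equals $\ext M\otimes\Q[p_1,p_3,\dots]$ as a vector space. The parity of an element is that of its weight. Define
\[
\Xi(u)=\exp\Big(2\sum_{k\ \mathrm{odd}}\frac{p_ku^k}k\Big)=1+2\sum_{m\ge1}P_mu^m,\qquad\psi(u)=\sum_{a\ge0}\psi_au^a .
\]
The identity $\Xi(u)\Xi(-u)=1$ expresses each $P_m$ with $m$ even as an integral polynomial in the earlier ones. The $P_m$ therefore generate the polynomial ring $\Gamma=\Z[P_1,P_3,\dots]$.

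Conjugation by $\Xi(u)$ acts on $\ext M[[u]]$ as the automorphism $\sigma_u$ induced by multiplication by $(1+u\zeta)/(1-u\zeta)$ on $M[[u]]$. It is congruent to the identity modulo $2$. Hence
\[
\cU=\ext M\otimes\Gamma
\]
is a subring. Its ranks in each weight have generating function
\begin{equation}\label{rank}
\prod_{k\ \mathrm{odd}}\frac{1+q^k}{1-q^{2k}}=\prod_{n\ge1}(1+q^n).
\end{equation}
Since $\psi(v)$ corresponds to $1/(1-v\zeta)$, partial fractions give
\begin{equation}\label{exch}
\Xi(u)\psi(v)=\frac{(v+u)\psi(v)-2u\psi(u)}{v-u}\,\Xi(u).
\end{equation}

Define elements $\eta_n\in\cU$ of weight $n$ by
\[
\eta_{2m}=P_m,\qquad\sum_{m\ge0}\eta_{2m+1}u^m=\psi(u)\Xi(u).
\]
They generate $\cU$. Let $\theta=\sum_{n\ge1}\eta_n\otimes e_n$. We multiply in $\cU\otimes C$ with the Koszul sign rule, one weight at a time.

\begin{Lemma}\label{MC}
We have $\partial\theta+\theta^2=0$.
\end{Lemma}

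\begin{proof}
As $\cU\otimes C$ is torsion-free, we may work over $\Q$. Put $\xi_0=1$ and $\xi_n=2\eta_n$ for $n\ge1$, and set
\[
\Phi(z,w)=\sum_{i,k\ge0}(-1)^{(i-1)k}\xi_i\xi_k\,z^iw^k .
\]
Let $\Phi_n$ be its part of degree $n\ge1$. By \eqref{diff}, the corresponding part of $4(\partial\theta+\theta^2)$ is $\Phi_n-(-1)^n\xi_nR_{n,0}$. It suffices to show that $\Phi_n$ is a combination of the $R_{m,j}$ with $m\ge1$ and $j\ge0$. Indeed, setting $z=0$ then shows that the coefficient of $R_{n,0}$ is $(-1)^n\xi_n$, and the other $R_{m,j}$ vanish in $C$.

Put $u=z^2$ and $v=w^2$. By \eqref{rel}, these $R_{m,j}$ span the multiples of
\[
u+v,\qquad zw(u+v),\qquad w-z,\qquad zw(w+z)
\]
by symmetric polynomials in $u,v$. The three series
\[
f=\frac{v\psi(v)-u\psi(u)}{v-u},\qquad g=\frac{\psi(v)-\psi(u)}{v-u},\qquad h=\frac{\psi(u)\psi(v)}{v-u}
\]
are symmetric power series in $u,v$. From \eqref{exch} and $\psi(u)^2=0$ we obtain
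\begin{align*}
\Phi&=\Xi(u)\Xi(v)+4zw\,\psi(u)\Xi(u)\psi(v)\Xi(v)+2z\,\psi(u)\Xi(u)\Xi(v)-2w\,\Xi(u)\psi(v)\Xi(v)\\
&=\Big(1+4zw(u+v)h-2(w-z)f-2zw(w+z)g\Big)\Xi(u)\Xi(v).
\end{align*}
The series $\Xi(u)\Xi(v)$ is symmetric, and $\Xi(u)\Xi(v)-1$ is divisible by $u+v$. So $\Phi-1$ has the required form.
\end{proof}

\subsection{A Koszul resolution}

Let $\F$ be any field, including one of characteristic two. A subscript $\F$ denotes extension of scalars, and $\vee$ denotes the graded dual.

\begin{Lemma}\label{koszul}
In weight $n$, the dual of $H_i(C_\F,\partial)$ is isomorphic to the weight $n$ part of $\Tor^{\cU_\F}_{n-i}(\F,\F)$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{present} and its proof, the nonincreasing monomials form a PBW basis of the quadratic algebra $C_\F$. Hence $C_\F$ is Koszul, and its quadratic dual $C^!$ has a basis of strictly increasing monomials (\cite{P}, \cite[Chapter~4]{PP}). We form $C^!$ with the Koszul sign rule, so that it is generated by symbols $\eta_n$ subject to $\theta^2=0$.

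Filter $\cU_\F$ by word length in the $\eta_n$. Lemma~\ref{MC} gives a surjection $C^!\to\operatorname{gr}\cU_\F$. By \eqref{rank}, both sides have the same finite dimension in each weight, so this is an isomorphism.

Again by Lemma~\ref{MC}, the operator $\partial+\theta$ makes $\cU_\F\otimes C_\F^\vee$ a complex of free right $\cU_\F$-modules, graded by word length in $C$. Filter it by the sum of the word lengths in the two factors. The associated graded complex is the Koszul complex of $C^!$, which resolves $\F$. So $\cU_\F\otimes C_\F^\vee$ is a free resolution of $\F$. Tensoring it with $\F$ over $\cU_\F$ gives $(C_\F^\vee,\partial)$. Finally, a word of weight $n$ and length $s$ has degree $n-s$.
\end{proof}

\subsection{Symmetric polynomials}

\begin{proof}[Proof of Proposition~\ref{constprop}]
Let $A_r=\Z[\zeta_1,\dots,\zeta_r]^{S_r}$ be the group of symmetric tensors in $M^{\otimes r}$. The standard resolution of $\Z$ over $\ext M$ has terms $\ext M\otimes A_r$ and is functorial in $M$. It is therefore a complex of $\cU$-modules, where $\Xi(u)$ acts through $\sigma_u$. The $P_m$ act integrally because $\sigma_u\equiv1$ modulo $2$.

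The $r$th term of this resolution is the induced module $\cU\otimes_\Gamma A_r$, and $\cU$ is free as a right $\Gamma$-module. The resolution gives a spectral sequence converging to $\Tor^{\cU_\F}(\F,\F)$ whose columns are $\Tor^{\Gamma_\F}(\F,A_{r,\F})$. There is an additional grading by the number of factors $\psi_a$, and the $r$th column lies in grade $r$. So the spectral sequence degenerates:
\begin{equation}\label{tor}
\Tor_s^{\cU_\F}(\F,\F)\cong\bigoplus_{r\ge0}\Tor_{s-r}^{\Gamma_\F}(\F,A_{r,\F}).
\end{equation}

Let $\varepsilon_1,\dots,\varepsilon_r$ be the elementary symmetric polynomials. Let $E_+$ and $E_-$ be the even and odd parts in $u$ of $\prod_i(1+u\zeta_i)$. The series $\Xi(u)$ acts on $A_r$ as multiplication by $(E_++E_-)/(E_+-E_-)$. Hence $\sum_mP_mu^m$ acts as multiplication by $E_-/(E_+-E_-)$.

For odd $k\le r$, it follows that $P_k$ acts by $\varepsilon_k$ plus an element of the ideal generated by the $\varepsilon_j$ with $j<k$ odd. These $P_k$ form a regular sequence, and they generate the same ideal as the $\varepsilon_j$ with $j$ odd. For odd $k>r$, the element $P_k$ acts by a member of that ideal. The Koszul complex of $\Gamma_\F$ therefore gives
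\[
\Tor^{\Gamma_\F}(\F,A_{r,\F})\cong\F[\varepsilon_k\mid k\le r\text{ even}]\otimes\ext(\beta_k\mid k>r\text{ odd}),
\]
where $\beta_k\in\Tor_1$ has weight $2k$.

A polynomial of degree $j$ in $A_r$ has weight $r+2j$ and contributes to $\Tor_r$ in \eqref{tor}. By Lemma~\ref{koszul}, it corresponds to degree $2j$ in $H(C_\F,\partial)$. Each $\beta_k$ adds $2k$ to the weight and $2k-1$ to the degree. Summing over $r$ gives the right-hand side of \eqref{const}. The answer is the same for every field, so $H(C,\partial)$ is torsion-free.
\end{proof}

\section{Proofs of Theorems~\ref{plane} and~\ref{global}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{plane}]
For either choice of coefficients, $(C_*(n),\partial)$ is a finite complex of finitely generated free abelian groups. Its homology is free, by Propositions~\ref{twprop} and~\ref{constprop}. It is therefore a direct sum of complexes $\Z$ and $\Z\xrightarrow{1}\Z$. The homology of $\cH_n$ is computed by $d=2\partial$. So each summand of the first kind contributes $\Z$, and each summand of the second kind contributes $\Z/2$. The two propositions give \eqref{const} and \eqref{twist}. Counting the basis of $C_*(n)$ gives the formula for the $c_i$.
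\end{proof}

From now on all coefficients are rational. Write $\Pi_{k,x}$ for the real punctual Hilbert scheme at $x\in X$.

\begin{Lemma}\label{top}
For even $k\geq2$, we have $H_{k-1}(\Pi_{k,x};\delta_L)=0$. For odd $k$, the groups $H_{k-1}(\Pi_{k,x};\delta_L)$ form a local system on $X$ isomorphic to $o_L$.
\end{Lemma}

\begin{proof}
Choose real analytic coordinates at $x$ and a local trivialization of $L$. By \eqref{retract} and Proposition~\ref{twprop}, the group is zero for even $k$, and is spanned by $e_k$ for odd $k$. Up to homotopy, a change of these choices is determined by two signs: that of the Jacobian and that of the change of trivialization.

Let $k$ be odd. The reflection $(x,y)\mapsto(-x,y)$ acts on $D_{k,0}$ with degree $(-1)^{k-1}=1$, and it preserves the trivialization of $\delta$. So it fixes $e_k$. Changing the sign of the trivialization of $L$ multiplies $e_k$ by $(-1)^k=-1$.
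\end{proof}

A \emph{type} is a pair of partitions $\kappa=(k_1,\dots,k_r;m_1,\dots,m_s)$, with every $k_i$ odd and $\sum k_i+2\sum m_j=n$. Put
\[
B_\kappa=X^r\times(S^\circ)^s,\qquad d_\kappa=\sum(k_i-1)+\sum(2m_j-2)=n-r-2s .
\]
Let $\cL_\kappa$ be the external product of the systems $o_L$ on the factors $X$. Define
\[
\nu_\kappa\colon B_\kappa\to S^{(n)}(\R),\qquad(x_i,y_j)\mapsto\sum k_ix_i+\sum m_j(y_j+\tau y_j).
\]
Let $G_\kappa$ be the finite group generated by the permutations of factors of the same kind and multiplicity, together with conjugation on each factor $S^\circ$. Let $\chi$ be the character of $G_\kappa$ that is the sign on permutations of the $x_i$, is trivial on permutations of the $y_j$, and is $-1$ on each conjugation.

Let $Y_\kappa$ be the fibre product of $\nu_\kappa$ and $\pi$. Its projection to $B_\kappa$ is proper. Let $B'_\kappa\subset B_\kappa$ be the open set on which the points $x_i,y_j,\tau y_j$ are all distinct. Over $B'_\kappa$, the space $Y_\kappa$ is a fibre bundle with fibre $\prod\Pi_{k_i}\times\prod\Pi^\C_{m_j}$. The classes of Lemma~\ref{top} and the complex fundamental classes combine to give a fibrewise class of degree $d_\kappa$. This defines a Borel--Moore class on the part of $Y_\kappa$ over $B'_\kappa$. Its degree is
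\[
N=\dim B_\kappa+d_\kappa=n+r+2s,
\]
and its coefficient system is $\delta_L\otimes\cL_\kappa\otimes\mathrm{or}(B_\kappa)$.

\begin{Lemma}\label{corr}
This class extends uniquely to a Borel--Moore class $[Y_\kappa]$ on $Y_\kappa$. The group $G_\kappa$ acts on $[Y_\kappa]$ by $\chi$.
\end{Lemma}

\begin{proof}
Stratify $B_\kappa$ according to which points coincide. Consider a stratum with $r'$ distinct real points and $s'$ distinct conjugate pairs. It has dimension $2r'+4s'$. Over it, $Y_\kappa$ is a fibre bundle whose fibre has dimension at most $n-r'-2s'$. The total space has dimension at most $n+r'+2s'$. Thus the part $Y''$ of $Y_\kappa$ outside the preimage of $B'_\kappa$ has dimension at most $N-1$. This gives uniqueness.

The obstruction to existence lies in $H^{\mathrm{BM}}_{N-1}(Y'')$. This group injects into the corresponding group over the strata with $r'=r-1$ and $s'=s$, since the rest of $Y''$ has dimension at most $N-2$. Over such a stratum, a class of degree $N-1$ is a section of the local system formed by the fibre homology in degree $n-r'-2s'$. The fibre has a factor $\Pi_{k_i+k_{i'}}$, and $k_i+k_{i'}$ is even. By Lemma~\ref{top} and the K\"unneth formula, this fibre homology is zero. So the class extends.

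By uniqueness, the action of $G_\kappa$ can be checked over $B'_\kappa$. All the factors of the fibre class have even degree. Exchanging two real points exchanges two summands of $H^0(Z,L)$ of odd dimension, which gives the sign $-1$. Exchanging two conjugate pairs exchanges summands of even dimension, which gives $+1$. Each conjugation gives $-1$, by \eqref{monodromy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $p\colon Y_\kappa\to B_\kappa$ be the projection. By Verdier duality, $[Y_\kappa]$ is a morphism $Rp_!\delta_L\to\cL_\kappa[-d_\kappa]$. Since $p$ is proper, we can compose this with pullback to $Y_\kappa$. Summing over all types, we obtain a morphism of complexes of sheaves on $S^{(n)}(\R)$,
\begin{equation}\label{decomp}
R\pi_*\delta_L\longrightarrow\bigoplus_\kappa\big(R\nu_{\kappa*}\cL_\kappa\big)^\chi[-d_\kappa].
\end{equation}
Here the superscript denotes the $\chi$-isotypic summand. The dual map on homology sends a point of $B'_\kappa$ to the class of the fibre over it. We show that \eqref{decomp} is an isomorphism on stalks.

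A cycle has a basis of neighbourhoods $V$ obtained by choosing small disjoint coordinate balls about its points, compatibly with $\tau$, and fixing the degree in each ball. Over such a $V$, both sides of \eqref{decomp} are tensor products, with one factor for each real ball and one for each conjugate pair of balls. The morphism respects this decomposition, by the uniqueness in Lemma~\ref{corr}. So there are two cases to consider, and we treat them in homology.

Suppose first that $V$ is given by a conjugate pair of balls, with $n=2m$. Then $\pi^{-1}(V)$ is the complex Hilbert scheme of $m$ points in a ball, and $\delta_L$ is trivial on it. Only types with $r=0$ occur. Each contributes one dimension, spanned by the class of a point. The images of these classes are the basis recalled in Section~\ref{HC}.

Suppose next that $V$ is given by a real ball $\B$. Then
\[
\nu_\kappa^{-1}(V)=(\B\cap X)^r\times(\B\setminus X)^s .
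\]
By Lemma~\ref{acyclic}, every type with $s>0$ contributes zero. If $s=0$, this space is contractible. Its $\chi$-isotypic homology is then zero unless the $k_i$ are distinct, in which case it is spanned by the class of a point. That class maps to $\pm e_{k_1}\cdots e_{k_r}$. By \eqref{retract} and Proposition~\ref{twprop}, these products form a basis of $H_*(\cH_n(\B);\delta)$.

Thus \eqref{decomp} is an isomorphism. Take global cohomology, and apply the K\"unneth formula and the first part of Lemma~\ref{acyclic}. We find
\[
\bigoplus_{n\ge0}H^*(\cH_n(S);\delta_L)\cong\bigotimes_{k\ \mathrm{odd}}\ext\big(H^{*-k+1}(X;o_L)\big)\otimes\bigotimes_{k\ge1}\operatorname{Sym}\big(H^{*-2k+2}(S(\C))^-\big).
\]
The exterior and symmetric powers are taken in the graded sense. The generators of the $k$th factor have weight $k$ in the first product and weight $2k$ in the second. The generating function of the right-hand side is the one stated.
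\end{proof}

\end{document}
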